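# Directional coupling of optical signals with near-unit efficiency over a length logarithmic in the number of channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The routing of a weak signal by a control beam in a bulk saturable self-defocusing medium is analyzed. Only the control field at the entrance face may be varied. We prove that the signal can be coupled to any one of $N$ output channels with efficiency arbitrarily close to 100%, and in any prescribed mode, over a length that grows as $\ln N$. We also prove that no control beam can improve on this order. In a Kerr medium the same efficiency is attainable at every length.

## I. Introduction

A strong beam in a nonlinear medium creates an index pattern that can carry a weak signal to a selected output. Neshev, Dreischuh, Paulus and Walther [1] proposed two couplers of this kind, driven by odd dark beams with mixed phase dislocations. Their simulations, at a normalized length of 10, gave efficiencies of 74.7%, 70.7% and 52.2% for five channels in a row, and 61.6%, 49.6% and 47.1% for a $3\times3$ array. The cross-talk reached 14.1%. The steering of such beams [2] and the deflection of signals by them [3] have been observed. Since the induced guide settles to a roughly constant transverse velocity, its reach is at best proportional to the length of the medium.

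Other all-optical schemes use two or three cores induced by Bessel beams [4], or gratings induced in fibres [5,6]. A two-port silicon splitter illuminated by an external pump pattern has exceeded 97% efficiency [7]. These devices have few ports, and the last two types need prefabricated guides.

How the length must grow with the displacement $D$ has been studied for the equivalent Schrödinger problem. A conveyor trap of finite depth needs a time of order $\sqrt D$ [8]. Linear propagation bounds hold under an energy cutoff and regularity conditions on the potential [9]. With controls of unlimited amplitude, arbitrarily short times suffice [10]. We know of no determination of the minimal length when only the index contrast is limited, as it is by saturation.

In this work we keep the equations, the input signal and the channel geometry of Ref. [1], and allow an arbitrary input control field. Let $V_*$ be the saturated index contrast in normalized units. We show that, for every efficiency below 100%, the shortest coupler with reach $D$ obeys

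$$\frac{\ln D}{8V_*}-\text{const}\;\le\; L\;\le\;\frac{24\pi\ln D}{V_*}+\text{const}. \tag{1.1}$$

The construction draws on coupled-wave theory [11] and faceted beam shaping [12]. The plan of spreading a state geometrically and then reversing the process around the target was used by Tran *et al.* for lattices with long-range hopping [13]. The new elements are an expander that works at bounded index contrast, a control input that writes it through the nonlinear equation, and the matching lower bound.

## II. Zone-plate and phase-mask index patterns

In a given pattern $V(\mathbf r,z)$, with $\mathbf r=(x,y)$, the signal obeys

$$i\psi_z+\tfrac12\Delta\psi-V\psi=0 . \tag{2.1}$$

We write $U_V$ for the propagator and $\|\cdot\|$ for the $L^2$ norm. Signals have unit norm. The notation $\phi\approx_\delta\phi'$ means that $\|\phi-e^{i\alpha}\phi'\|\le\delta$ for some constant $\alpha$. Propagation is unitary, so the errors of successive elements at most add.

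Suppose a trial field $\Psi$, continuous in $L^2$, satisfies Eq. (2.1) in the sense of distributions with a residual $\rho$ on the right. Duhamel's formula gives

$$\|\Psi(z_2)-U_V\Psi(z_1)\|\le\int_{z_1}^{z_2}\|\rho\|\,dz . \tag{2.2}$$

In particular, uniformly bounded patterns that converge almost everywhere give convergent outputs.

Fix $V_*>0$. We call a pattern *admissible* if its length splits into finitely many intervals, in the interior of each of which it is a finite sum

$$V=\sum_jW_j(\mathbf n_j\cdot\mathbf r,z),\qquad \sum_j\sup|W_j|\le V_*/2 . \tag{2.3}$$

Here the $\mathbf n_j$ are unit vectors and the $W_j$ are real and continuous. Section III shows that a control beam can write every such pattern.

### A. Zone plates

In one transverse dimension take

$$W=2g(y,z)\cos\frac{y^2}{2z},\qquad \Psi=\sum_{n=-1}^{2}a_n(y,z)\,e^{iny^2/2z}.$$

Direct substitution gives the residual $\sum_{n=-2}^3r_ne^{iny^2/2z}$, where

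$$r_n=i\mathcal D_na_n+\tfrac12\partial_y^2a_n-\frac{n(n-1)y^2}{2z^2}a_n-g\,(a_{n-1}+a_{n+1}), \tag{2.4}$$

$$\mathcal D_n=\partial_z+\frac nz\left(y\partial_y+\tfrac12\right),$$

and the unlisted $a_n$ are zero. In two dimensions we use $W(x,z)+W(y,z)$, whose propagator is the product of the one-dimensional ones. Define the collimated beams

$$R_\ell(y)=\sqrt{\frac{\ell/\pi}{\ell^2+y^2}},\qquad B_\ell(\mathbf r)=R_\ell(x)R_\ell(y).$$

**Lemma 1 (expander).** *Let $\Omega=V_*/12$ and $M=\exp\int_0^\pi t^{-1}\sin^2t\,dt$. Then $M\ge e$. For every $\ell_0\ge1$, an admissible pattern of length $\pi/\Omega$ turns $B_{\ell_0}$ into $B_{M\ell_0}$ with error at most $C_1\ell_0^{-1/2}$, where $C_1$ depends only on $V_*$.*

The length does not depend on the beam width. This is the source of the logarithm in Eq. (1.1).

*Proof.* On $[0,\pi]$ we have $\int\sin^2t\,dt=\pi/2$ and $\int t\sin^2t\,dt=\pi^2/4$. The Cauchy–Schwarz inequality then gives $\ln M\ge1$.

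For $0\le z\le\pi/\Omega$ put $S=\sin\Omega z$, $c=\cos\Omega z$, and

$$\ell(z)=\ell_0\exp\int_0^z\frac{\sin^2\Omega t}{t}\,dt,\qquad p=\frac{\ell^2-y^2}{2(\ell^2+y^2)},\qquad g=\Omega+\frac{Sc}{z}\,p .$$

Since $|Sc/z|\le\Omega$ and $|p|\le\frac12$, we have $|W|\le3\Omega=V_*/4$. The two-dimensional pattern is therefore admissible.

The envelope $R=R_{\ell(z)}$ satisfies

$$(y\partial_y+\tfrac12)R=pR,\qquad \partial_zR=-\frac{S^2}{z}\,pR .$$

Choose $a_0=cR$ and $a_1=-iSR$. Then

$$\mathcal D_0a_0=-SR\left(\Omega+\frac{Sc}zp\right),\qquad \mathcal D_1a_1=-icR\left(\Omega+\frac{Sc}zp\right).$$

Thus the coupled-wave equations $i\mathcal D_0a_0=ga_1$ and $i\mathcal D_1a_1=ga_0$ hold exactly. The light passes from a flat wave into a diverging one and back, while the common envelope widens.

For the two nonresonant orders take

$$a_{-1}=-\frac{z^2ga_0}{1+y^2},\qquad a_2=-\frac{z^2ga_1}{1+y^2}.$$

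Equation (2.4) becomes

$$r_0=\tfrac12\partial_y^2a_0-ga_{-1},\qquad r_1=\tfrac12\partial_y^2a_1-ga_2,\qquad r_{-2}=-ga_{-1},\qquad r_3=-ga_2,$$

$$r_{-1}=i\mathcal D_{-1}a_{-1}+\tfrac12\partial_y^2a_{-1}-\frac{ga_0}{1+y^2},\qquad r_2=i\mathcal D_2a_2+\tfrac12\partial_y^2a_2-\frac{ga_1}{1+y^2}.$$

The functions $g$ and $\ell_0^{1/2}R$ are bounded uniformly in $\ell_0\ge1$. So are their derivatives $\partial_z$, $y\partial_y$, $\partial_y$ and $\partial_y^2$. Moreover $|\partial_y^2R|\le C\ell_0^{-1/2}/(1+y^2)$, and the factor $z^2$ cancels the $1/z$ in $\mathcal D_n$. Hence $a_{-1}$, $a_2$ and all the $r_n$ are bounded by $C\ell_0^{-1/2}/(1+y^2)$.

We have $\Psi(0)=R_{\ell_0}$ and $\Psi(\pi/\Omega)=-R_{M\ell_0}+O(\ell_0^{-1/2})$ in $L^2$. Equation (2.2), applied in $x$ and in $y$, finishes the proof. ∎

**Lemma 2 (collimator).** *Let $\hat\phi$ be the unitary Fourier transform of a signal $\phi$. For large $T$, an admissible pattern turns $\phi$ into $T^{-1}\hat\phi(\mathbf r/T)$, with an error that vanishes as $T\to\infty$.*

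*Proof.* Use free propagation up to $z=T$. Follow it on $T\le z\le T+\sqrt T$ by the zone plate with constant $g=\pi/(2\sqrt T)$, which is admissible for large $T$.

By linearity and density, it suffices to treat one dimension, with $\hat\phi$ smooth and compactly supported away from 0. Put $b=T^{-1/2}\hat\phi(y/T)$. By the Fresnel formula, the field at $z=T$ is $i^{-1/2}b\,e^{iy^2/2T}+o(1)$ in $L^2$. Take

$$a_1=b\cos[g(z-T)],\quad a_0=-ib\sin[g(z-T)],\quad a_{-1}=-\frac{z^2ga_0}{y^2},\quad a_2=-\frac{z^2ga_1}{y^2}.$$

On the support of $b$ the ratio $z/|y|$ is bounded, so $a_{-1}$ and $a_2$ have norm $O(g)$. In Eq. (2.4) all terms of order $g$ cancel. The remaining ones have norm $O(g^2+1/T)=O(1/T)$.

The accumulated error is therefore $O(T^{-1/2})$. At the exit $a_1=0$ and $a_0=-ib$. ∎

### B. Phase masks

A trigonometric polynomial will mean a finite real sum $\theta=\sum_jc_j\cos(\mathbf k_j\cdot\mathbf r+\beta_j)$.

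**Lemma 3 (shaper).** *Given signals $\phi_0,\phi_1$ and $\delta>0$, for every sufficiently small $t>0$ there are trigonometric polynomials $\theta_0,\theta_1$ with*

$$e^{i\theta_1}e^{it\Delta/2}e^{i\theta_0}\phi_0\approx_\delta\phi_1 .$$

*Proof.* At fixed $t$ it is enough to find measurable phases. They are almost-everywhere limits of trigonometric polynomials, and dominated convergence applies. We may therefore assume $\phi_0,\phi_1\ge0$.

Approximate each signal by a normalized step function on disjoint axis-parallel rectangles, each carrying a rational fraction of the power. After slicing, the two functions live on rectangles $Q_1,\dots,Q_n$ and $Q'_1,\dots,Q'_n$, respectively, each carrying power $1/n$.

Completing the square in the Fresnel integral gives, for $m>0$,

$$e^{it\partial^2/2}\Big[e^{i[(m-1)y^2/2+by]/t}\phi\Big](y)=e^{i\Theta(y)}m^{-1/2}\big(e^{it\partial^2/2m}\phi\big)\Big(\frac{y-b}m\Big),$$

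where $\Theta$ is real. On $Q_k$ apply this quadratic phase in each coordinate, choosing the maps $y\mapsto my+b$ that take $Q_k$ onto $Q'_k$.

As $t\to0$, the $k$th piece of the output differs by $o(1)$ from the $k$th target piece times a phase factor. The $Q_k'$ are disjoint, so a single mask removes all these factors. ∎

A mask is produced by the pattern $-\theta(\mathbf r/T)/\tau$ of length $\tau$. This pattern is admissible if $\tau\ge2\sum|c_j|/V_*$. In the variable $\mathbf r/T$ its propagator satisfies

$$\exp\!\big(i\theta+i\tau\Delta/2T^2\big)\to e^{i\theta}\quad\text{strongly as }\tau/T^2\to0 . \tag{2.5}$$

This follows from Eq. (2.2) on $H^2$, and then by density.

Now place after the collimator a mask, a free path $tT^2$, and a second mask. Choose them by Lemma 3 with $\phi_0=\hat\phi$ and $\phi_1=B_1$. Keeping $t$ and $\tau$ fixed and letting $T$ grow, we obtain the following.

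**Lemma 4 (converter).** *Given a signal $\phi$ and $\delta>0$, for all sufficiently large $T$ an admissible pattern of finite length turns $\phi$ into $B_T$ with error at most $\delta$.*

## III. The model and the initial conditions for the control beam

The control $u$ and the signal $\psi$ obey the equations of Ref. [1]:

$$iu_z+\tfrac12\Delta u-f(|u|^2)u=0,\qquad i\psi_z+\tfrac12\Delta\psi-\sigma f(|u|^2)\psi=0, \tag{3.1}$$

$$f(I)=\frac{I}{(1+sI)^\gamma}.$$

The wavelengths are equal, the diffraction and nonlinear lengths are set to one, and $\sigma>0$.

For $s>0$ and $\gamma>1$, the function $f$ increases up to its maximum at $I_*=1/[s(\gamma-1)]$. We set $V_*=\sigma f(I_*)$. The values $s=0.3$, $\gamma=3$, $\sigma=2$ of Ref. [1] give $V_*=80/81$. In the Kerr case $s=0$ we may choose $I_*$, and hence $V_*$, as large as we wish.

The control cannot be prescribed inside the medium, since it diffracts and acts on itself. We overcome this with tilted strips that sweep across the signal. Each cross-section of a strip is prepared so that it has the required profile when it reaches the axis.

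**Proposition.** *Let $V$ be admissible on $[0,L]$, let $\psi_{\rm in}$ be a signal, and let $\delta>0$. There is a smooth, compactly supported input $u(\cdot,0)$ for which Eqs. (3.1) give $\psi(L)\approx_\delta U_V\psi_{\rm in}$.*

*Proof.* **Step 1: one direction at a time.** By Eq. (2.2) we may assume that the $W_j$ are piecewise independent of $z$. On each piece choose weights $\mu_j>0$ with $\sum\mu_j=1$ and $\sup|W_j|\le\mu_jV_*/2$. Then

$$-\tfrac12\Delta+\tfrac12V_*+V=\sum_j\mu_jH_j,\qquad H_j=-\tfrac12\Delta+\tfrac12V_*+W_j/\mu_j .$$

The constant $V_*/2$ changes only the overall phase. The potential in each $H_j$ depends on one coordinate and takes values in $[0,V_*]$.

By the Trotter–Chernoff formula [14], $(\prod_je^{-it\mu_jH_j/n})^n$ converges strongly to $e^{-it\sum\mu_jH_j}$. We may thus use these potentials one after another, on consecutive intervals $J_j$ (relabelling them as needed).

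The function $\sigma f$ maps $[0,I_*]$ homeomorphically onto $[0,V_*]$. By Eq. (2.2) again, it therefore suffices to realize

$$\tilde V=\sum_j\sigma f\big(A_j(z,\mathbf n_j\cdot\mathbf r)^2\big), \tag{3.2}$$

where $0\le A_j\le\sqrt{I_*}$ is smooth and compactly supported in $(\operatorname{int}J_j)\times\mathbb R$. We choose signs so that parallel $\mathbf n_j$ are equal.

**Step 2: the input.** For each $\tau$, let $v_j(\tau,q,z)$ solve

$$i\partial_zv_j+\tfrac12\partial_q^2v_j=f(|v_j|^2)v_j,\qquad v_j(\tau,q,\tau)=A_j(\tau,q). \tag{3.3}$$

Since $f\ge0$, conservation of power and energy bounds the $H^1$ norm, and the solution exists for all $z$. By the standard persistence of regularity and decay [15], $v_j$ is smooth in all variables. It decays rapidly in $q$ with all its derivatives, uniformly for $z\in[0,L]$. It vanishes unless $\tau$ lies in a compact set $S_j\subset\operatorname{int}J_j$.

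Let $\mathbf m_j$ be $\mathbf n_j$ rotated by $90^\circ$. Let $\chi$ be a smooth cutoff supported in $(-1,1)$ and equal to 1 near 0. For a large tilt $K$ define

$$u_a=\sum_je^{iK\mathbf m_j\cdot\mathbf r-iK^2z/2}\;\chi\Big(\frac{\mathbf n_j\cdot\mathbf r}{\sqrt K}\Big)\,v_j\Big(z-\frac{\mathbf m_j\cdot\mathbf r}K,\ \mathbf n_j\cdot\mathbf r,\ z\Big). \tag{3.4}$$

The control input is $u(\cdot,0)=u_a(\cdot,0)$.

For large $K$ the strips in Eq. (3.4) never overlap. Two parallel strips have the same first argument of $v_j$ at each point, and the sets $S_j$ are disjoint. A common point of two nonparallel strips would have $|\mathbf r|=O(\sqrt K)$. Both first arguments would then equal $z+O(K^{-1/2})$, which is impossible because the $S_j$ are a positive distance apart.

**Step 3: the error.** Insert Eq. (3.4) into the control equation. The terms generated by the tilt cancel, and Eq. (3.3) removes the rest, with two exceptions. One is $\partial_\tau^2v_j/(2K^2)$ times the carrier and the cutoff. The other consists of cutoff terms smaller than any power of $1/K$.

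Each strip has length $O(K)$. The residual is therefore $O(K^{-3/2})$ in the norm

$$\|h\|_K=\|h\|+K^{-2}\|\Delta h\|,$$

which free propagation preserves. We use the standard inequalities

$$\|h\|_\infty\le C\|h\|^{1/2}\|\Delta h\|^{1/2}\le CK\|h\|_K,\qquad \|\nabla h\|_{L^4}^2\le C\|h\|_\infty\|\Delta h\|,$$

together with $K^{-1}\|\nabla h\|\le\|h\|_K$.

Let $h=u-u_a$ and $F(u)=f(|u|^2)u$. The functions $u_a$, $K^{-1}\nabla u_a$ and $K^{-2}\Delta u_a$ are uniformly bounded. As long as $\|h\|_\infty\le1$, the chain rule gives

$$|\Delta[F(u_a+h)-F(u_a)]|\le C\big(|\Delta h|+|\nabla h|^2+K|\nabla h|+K^2|h|\big).$$

Hence $\|F(u_a+h)-F(u_a)\|_K\le C\|h\|_K$, with $C$ independent of $K$. Gronwall's inequality yields $\|h\|_K=O(K^{-3/2})$, and so $\|h\|_\infty=O(K^{-1/2})$. For large $K$ the condition $\|h\|_\infty\le1$ therefore persists, and the solution exists on all of $[0,L]$.

It follows that $\sigma f(|u|^2)$ is bounded uniformly in $K$. By Eqs. (3.3) and (3.4), it tends to $\tilde V$ at every fixed $(\mathbf r,z)$. Equation (2.2) completes the proof. ∎

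## IV. One- and two-directional couplers

The input signal $\psi_{\rm in}$ is fixed. A channel centred at $\mathbf d$ is addressed by producing the field $\psi_{\rm out}(\mathbf r-\mathbf d)$, where $\psi_{\rm out}$ is a chosen output mode.

**Theorem 1.** *Let $s>0$ and $\gamma>1$. For any signals $\psi_{\rm in},\psi_{\rm out}$ and any $\varepsilon>0$ there is a length $L_0$ with the following property. If $D\ge1$ and*

$$L\ge L_0+\frac{24\pi}{V_*}\ln D,$$

*then for every $|\mathbf d|\le D$ some smooth, compactly supported control input gives $\psi(L)\approx_\varepsilon\psi_{\rm out}(\cdot-\mathbf d)$. The length $L_0$ does not depend on $D$ or $\mathbf d$.*

*Proof.* Put $\delta=\varepsilon/7$. Choose $T\ge1$ so large that Lemma 4 applies to both $\psi_{\rm in}$ and $\overline{\psi_{\rm out}}$, and so that

$$3C_1T^{-1/2}\le\delta,\qquad T^{-1}\le\delta,\qquad \frac\pi\Omega\,\frac{\|\Delta B_1\|}{T^2}\le\delta .$$

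Let $L_{\rm in}$ and $L_{\rm out}$ be the lengths of the two converters, and set $L_0=L_{\rm in}+L_{\rm out}+2\pi/\Omega$. Write

$$L=L_{\rm in}+L_{\rm out}+\frac{2\pi n}\Omega+t,\qquad 0\le t<\frac{2\pi}\Omega,$$

with $n$ an integer. Since $2\pi/\Omega=24\pi/V_*$, the hypothesis gives $n\ge\ln D$. The coupler has three parts.

*Expansion.* Apply the input converter and then $n$ expanders. The expander errors sum to at most $C_1T^{-1/2}\sum_{j\ge0}e^{-j/2}\le\delta$. The field is therefore $B_\ell$ within $2\delta$, where $\ell=M^nT\ge DT$.

*Selection.* Propagate freely over the length $t$. This changes $B_\ell$ by at most $t\|\Delta B_1\|/(2\ell^2)\le\delta$. Next, $\|R_\ell'\|=1/(\sqrt8\,\ell)$ gives

$$\|B_\ell(\cdot-\mathbf d)-B_\ell\|\le|\mathbf d|/\ell\le\delta .$$

The beam is now so wide that it may be regarded as centred on any of the channels.

*Contraction.* If a real pattern takes $\phi$ to $\phi'$, the same pattern in reverse order takes $\overline{\phi'}$ to $\overline\phi$. Apply this to the converter and the $n$ expanders that take $\overline{\psi_{\rm out}}$ to the real field $B_\ell$. Translate the reversed pattern by $\mathbf d$. It takes $B_\ell(\cdot-\mathbf d)$ to $\psi_{\rm out}(\cdot-\mathbf d)$ within $2\delta$.

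The whole pattern is admissible and has error at most $6\delta$. The Proposition realizes it with a further error $\delta$. ∎

Without saturation no minimal length remains.

**Theorem 2.** *Let $s=0$. For any $L>0$, $\varepsilon>0$, $\mathbf d$, and signals $\psi_{\rm in},\psi_{\rm out}$, some control input gives $\psi(L)\approx_\varepsilon\psi_{\rm out}(\cdot-\mathbf d)$.*

*Proof.* Put $\delta=\varepsilon/5$. Apply Lemma 3 to $\phi_0=e^{iL\Delta/2}\psi_{\rm in}$ and $\phi_1=\psi_{\rm out}(\cdot-\mathbf d)$. Take $t<L/2$ so small that $e^{i(L-t')\Delta/2}\psi_{\rm in}\approx_\delta\phi_0$ for all $0\le t'\le2t$.

Use a free path $L-t-2\tau$, a mask of length $\tau$, a free path $t$, and a second mask of length $\tau$. By Eq. (2.5) with $T=1$, each mask has error at most $\delta$ for some small $\tau\le t/2$. The pattern is admissible once $V_*$ is chosen large enough, and the Proposition adds a last error $\delta$. ∎

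In Ref. [1] the efficiency is the fraction of the signal power inside the addressed window. Choose $\psi_{\rm out}$ supported in that window. The power outside it is then at most $\varepsilon^2$. The efficiency is thus at least $1-\varepsilon^2$, and all cross-talk and losses together are at most $\varepsilon^2$. This holds in every channel and for any input, including the sech-shaped signal of Ref. [1]. Table I compares the results.

**Table I.** Coupling efficiencies. For a Kerr medium, Ref. [1] reports a gain of at most 10% over the first two rows.

| Scheme | Medium | Channels | Length | Efficiency |
|---|---|---|---|---|
| Ref. [1], row | saturable | 5 | 10 | 52.2–74.7% |
| Ref. [1], array | saturable | 9 | 10 | 47.1–61.6% |
| Theorem 1 | saturable | any $N$ | $L_0+O(\ln N)$ | $\ge1-\varepsilon^2$ |
| Theorem 2 | Kerr | any $N$ | any, including 10 | $\ge1-\varepsilon^2$ |

## V. The shortest possible coupler

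The following bound uses only $0\le\sigma f\le V_*$. It therefore covers dark beams, vortices and all other control fields, whatever their power. We take the $y$ axis toward the channel.

**Theorem 3.** *Let $s>0$ and $\gamma>1$, and suppose that $w=\|y\psi_{\rm in}\|+\|\partial_y\psi_{\rm in}\|/(4V_*)$ is finite. For any control beam, the fraction $\eta$ of the signal power in $y\ge D>0$ at $z=L$ satisfies*

$$\eta\le85\,e^{4V_*L}\sqrt{w/D}. \tag{5.1}$$

*Proof.* Put $V=\sigma f(|u|^2)-V_*/2$ for $z\le L$ and $V=0$ beyond, so that $|V|\le V_*/2$. Let $\lambda=2V_*$ and

$$[F]^2=\int_0^\infty e^{-2\lambda z}\int|y|^{1/2}|F|^2\,d\mathbf r\,dz .$$

The signal solves $\psi=\psi_0+G(V\psi)$, where $\psi_0=e^{iz\Delta/2}\psi_{\rm in}$ and

$$GF=-i\int_0^ze^{i(z-z')\Delta/2}F(z')\,dz' .$$

**Step 1: a weighted bound on $G$.** Multiply by $e^{-\lambda z}$ and Fourier transform in $z$ and $x$, with dual variables $\omega$ and $k$. Then $G$ becomes convolution in $y$ with

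$$\frac{e^{i\kappa|y|}}{i\kappa},\qquad \kappa^2=2(\omega+i\lambda)-k^2,\qquad b=\operatorname{Im}\kappa>0 .$$

Since $b\operatorname{Re}\kappa=\lambda$, the modulus of this kernel is at most $(2/\lambda)E(y)$, where $E=(b/2)e^{-b|y|}$.

We now use a standard argument for power weights [16]. The average of $|y'|^{-1/2}$ over $|y'-y|\le\rho$ is at most $2|y|^{-1/2}$. Indeed, for $\rho\le|y|$ it equals $2/(\sqrt{|y|+\rho}+\sqrt{|y|-\rho})$. For $\rho>|y|$ it is at most the average over $[-\rho,\rho]$, which is $2\rho^{-1/2}$.

Convolution with $E$ is a mixture of such averages, so $E*|y|^{-1/2}\le2|y|^{-1/2}$. By the Cauchy–Schwarz inequality,

$$|y|^{1/2}\,|E*F|^2\le2\,E*\big(|y|^{1/2}|F|^2\big).$$

Integrating and using Plancherel's theorem gives $[GF]\le(2\sqrt2/\lambda)[F]$. Hence $[G(VF)]\le2^{-1/2}[F]$. Summing the Born series yields

$$[\psi]^2\le(2+\sqrt2)^2[\psi_0]^2\le12[\psi_0]^2 .$$

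For the free field, Jensen's inequality gives

$$\int|y|^{1/2}|\psi_0|^2d\mathbf r\le\|y\psi_0(z)\|^{1/2}\le\big(\|y\psi_{\rm in}\|+z\|\partial_y\psi_{\rm in}\|\big)^{1/2}.$$

A second application of Jensen's inequality, now in $z$, gives

$$2\lambda[\psi]^2\le12\sqrt w . \tag{5.2}$$

**Step 2: passage to the exit plane.** For $z\ge L$, let $\xi$ be the free field with $\xi(L)=\mathbf 1_{y\ge D}\,\psi(L)$. Both fields are free there, so $\langle\xi(z),\psi(z)\rangle=\eta$. Define

$$P(y)=2\lambda\int_L^\infty e^{-2\lambda(z-L)}\int|\xi|^2\,dx\,dz,\qquad\text{so that}\quad\int P\,dy=\eta .$$

The transform of $\xi$ is, up to a constant phase, the kernel of Step 1 convolved with data supported in $y\ge D$. For $y<D$ it is therefore a multiple of $e^{-i\kappa y}$, whose modulus increases with $y$. By Plancherel's theorem, $P$ is nondecreasing on $y<D$.

It follows that $P\le2\eta/D$ on $|y|\le D/2$. Splitting the integral at $|y|=D/2$ gives

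$$\int|y|^{-1/2}P\,dy\le4\eta\sqrt{2/D}+\eta\sqrt{2/D}=5\eta\sqrt{2/D}.$$

Average the identity $\eta=\langle\xi,\psi\rangle$ with the weight $2\lambda e^{-2\lambda(z-L)}$, and apply the Cauchy–Schwarz inequality:

$$\eta^2\le5\eta\sqrt{2/D}\;e^{2\lambda L}\;2\lambda[\psi]^2 .$$

With Eq. (5.2) and $60\sqrt2<85$, this is Eq. (5.1). ∎

Theorems 1 and 3 together prove Eq. (1.1).

Consider $N$ identical windows of fixed pitch, centred on the input axis and arranged in a row ($\nu=1$) or a square array ($\nu=2$). The outermost window lies at a distance of order $N^{1/\nu}$. Let $L_N$ be the infimum of the lengths at which every channel can be addressed with efficiency at least $\eta$. For each $0<\eta<1$, and each input with finite width and finite angular spread,

$$\frac{\ln N}{8\nu V_*}-C\;\le\;L_N\;\le\;\frac{24\pi\ln N}{\nu V_*}+C, \tag{5.3}$$

with $C$ independent of $N$. The required efficiency enters these bounds only through $C$.

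## VI. Conclusion

The losses and cross-talk of dark-beam couplers are not imposed by the medium. In the same model, a suitable input control field brings the efficiency arbitrarily close to 100% in any number of channels. The number of addressable channels grows exponentially with the length, and saturation forbids faster growth.

The results have definite limits. The constants in Eq. (5.3) are not optimized, and $L_0$ has not been estimated. For the saturable medium we therefore claim no improvement at the particular length 10; the comparison at equal length is established for the Kerr medium. The control consists of tilted strips whose aperture and power grow with $K$, and the angular spread of the signal inside the coupler grows with $D$. For an input width $a$ and wave number $k_0$, a normalized tilt $K$ corresponds to an angle $K/(k_0a)$. A physical device must keep these angles small for Eqs. (3.1) to apply. Determining the sharp coefficient of $\ln N$, and the control power needed to approach it, remains open.

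## References

1. D. Neshev, A. Dreischuh, G. G. Paulus and H. Walther, arXiv:nlin/0007026 (2000).
2. A. Dreischuh, D. Neshev, G. G. Paulus and H. Walther, J. Opt. Soc. Am. B **17**, 2011 (2000).
3. G. Maleshkov, D. N. Neshev and A. Dreischuh, Phys. Rev. A **80**, 053828 (2009).
4. Z. Xu *et al.*, arXiv:nlin/0501029.
5. T. Hellwig *et al.*, arXiv:1308.3441.
6. *Sub-nanosecond all-optically reconfigurable photonics in optical fibres*, arXiv:2409.15929.
7. R. Bruck *et al.*, arXiv:1601.06679.
8. M. R. Lam *et al.*, Phys. Rev. X **11**, 011035 (2021).
9. J. Arbunich, F. Pusateri, I. M. Sigal and A. Soffer, arXiv:2011.04570.
10. K. Beauchard and E. Pozzoli, arXiv:2410.02383.
11. H. Kogelnik, Bell Syst. Tech. J. **48**, 2909 (1969).
12. F. M. Dickey and S. C. Holswade (eds.), *Laser Beam Shaping: Theory and Techniques* (Dekker, 2000).
13. M. C. Tran *et al.*, Phys. Rev. X **10**, 031009 (2020).
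14. P. R. Chernoff, J. Funct. Anal. **2**, 238 (1968).
15. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).
16. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. V.
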